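\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asm}[thm]{Assumption}

\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Lang}{\mathcal L}
\newcommand{\LL}{\mathbb L}
\newcommand{\UU}{\mathbb U}
\newcommand{\Pw}{\mathcal P}
\newcommand{\Pc}{\mathbb P^c_\omega}
\newcommand{\two}{\mathbf 2}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\thy}{\mathsf{th}}
\newcommand{\lift}[1]{\mathrel{\widehat T#1}}
\newcommand{\OO}{\mathbf O^T}
\newcommand{\GG}{\mathbf G^T}
\newcommand{\To}{\Rightarrow}

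\title{Moss' logic for all locally monotone functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'{\i}lkov\'a and Dost\'al gave a complete sequent calculus for Moss' logic of coalgebras on posets, for functors that preserve exact squares and satisfy an intersection condition. We remove both hypotheses. Every locally monotone functor has a sound and complete cut-free calculus with the subformula property, also for derivations from assumptions. The calculus manipulates poset-indexed families of sequents, and finite families suffice for finitary functors.

We characterise the functors for which the calculus collapses to ordinary sequents. We also show that the indexing cannot be avoided in general. No one-step calculus with smaller families is complete, even with cut. For finitary functors preserving finite posets, derivability from assumptions can be undecidable and validity can be non-elementary.
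\end{abstract}

\section{Introduction}

Moss~\cite{Moss} described coalgebras of a set functor by a single modality $\nabla$, whose arity is the functor and whose meaning comes from relation lifting. For functors preserving weak pullbacks, the finitary form of his logic has a complete Hilbert system~\cite{KKV} and cut-free sequent calculi~\cite{BPV}.

B\'{\i}lkov\'a and Dost\'al~\cite{BD} carried this theory to the category $\Pos$ of posets. Their main theorem states that a cut-free calculus $\GG_{\nabla\Delta}$ is sound and complete for a locally monotone functor $T$ under two conditions: $T$ preserves exact squares, and the finitary part of its dual preserves finite intersections. They prove a Hennessy--Milner theorem under the same conditions.

Over sets, preservation of weak pullbacks can be traded for a lax relation lifting~\cite{MV,Schoen}. Over posets there is a further obstacle, because a functor need not preserve surjections. The simplest example sends $X$ to the poset $X^\two$ of pairs $x_0\le x_1$. A state then has two successors which must be \emph{comparable}, so a countermodel cannot be assembled from unrelated countermodels for the successors. This functor is Kripke polynomial, and all such functors are listed in~\cite{BD} as instances of the theorem. However, it does not preserve exact squares, and $\GG_{\nabla\Delta}$ is incomplete for it (Examples~\ref{ex:functors} and~\ref{ex:incomplete}). The theorem of~\cite{BD} under its stated hypotheses is not affected by this.

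\paragraph{Contribution of this paper.}
We replace sequents by \emph{ordered sequents}: families of sequents indexed by a poset, which are to be refuted simultaneously and monotonically.
\begin{enumerate}
\item \emph{Every locally monotone functor has a sound and complete cut-free calculus of ordered sequents} (Theorem~\ref{thm:main}). Completeness extends to finite sets of global assumptions. Index posets of size less than $\kappa$ suffice for $\kappa$-accessible functors. The Hennessy--Milner theorem also needs neither hypothesis (Proposition~\ref{prop:HM}).
\item The restriction to ordinary sequents is complete for all finite sets of assumptions \emph{if and only if} $T$ satisfies a weak form of preservation of finite surjections (Theorem~\ref{thm:ordinary}). This class strictly contains that of~\cite{BD}, and all derivations are finite. For Kripke polynomial functors the criterion is exact already without assumptions (Corollary~\ref{cor:kripke}).
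\item Beyond this class, larger sequents are necessary. For every cardinal $\kappa\ge2$, some Kripke polynomial functor has no complete one-step calculus with index posets of size less than $\kappa$, even with cut (Theorem~\ref{thm:cardinal}). For $X\mapsto X^\two$, consequence from assumptions is undecidable (Theorem~\ref{thm:undec}). For another finitary functor preserving finite posets, validity is decidable but not elementary (Theorem~\ref{thm:tower}).
\end{enumerate}

\paragraph{Comparison to related work.}
The language and the use of redistributions in the modal rule come from~\cite{BD,BPV,KKV}, and the dual modality $\Delta$ from~\cite{KV}. Marti and Venema~\cite{MV} interpret $\nabla$ by a lax extension of a set functor, and Schoen~\cite{Schoen} gives a complete cut-free calculus in that setting. The sufficiency half of Theorem~\ref{thm:ordinary} is an ordered counterpart of Schoen's result. Completeness of positive logics is studied in~\cite{BKV,DK} for poset functors induced by set functors. All such functors preserve surjections, so the obstacle above does not arise there.

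Our relation lifting is an instance of a known construction, related to Worrell's lifting~\cite{Worrell} and to Kantorovich extensions~\cite{GHNSW}. The Hennessy--Milner argument adapts that of~\cite{BD}; for predicate liftings see~\cite{KaKV}. Ordered sequents are akin to labelled sequents for intuitionistic logic~\cite{DN}. The model constructions use the terminal sequence as in~\cite{Pattinson}, and saturated sets as in~\cite{Schroeder}. The encoding of quantifier alternation in Theorem~\ref{thm:tower} is in the spirit of lower bounds for products of modal logics~\cite{GKWZ}.

\subsection*{Organisation of the paper}
\begin{itemize}
\item Sections~\ref{sec:functors} and~\ref{sec:lifting} fix notation and define the relation lifting.
\item Section~\ref{sec:logic} sets up the logic and proves the Hennessy--Milner property.
\item Section~\ref{sec:proof} contains the calculus and the completeness theorems.
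\item Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:concl} lists what remains open.
\end{itemize}

\section{Functors and coalgebras on posets}\label{sec:functors}

All maps between posets are monotone. A poset is \emph{$\kappa$-small} if it has fewer than $\kappa$ elements, where the cardinal $\kappa$ may be finite. We write $\two$ for the chain $0<1$, and $\Pw V$ for the powerset of $V$ under inclusion. The discrete poset on the elements of $X$ is $X_d$, and $\varepsilon:X_d\to X$ is the identity on elements.

The lowersets of $X$ form a complete lattice $\LL X$, and we put $\LL f(l)=\dn f[l]$. There are two order embeddings
\[
\dn:X\to\LL X,\qquad \co:X\to\LL X,\quad \co(x)=X\setminus\up x .
\]
The dual of a functor $T$ is $T^\partial X=(TX^{op})^{op}$, and $\UU=\LL^\partial$ gives the uppersets under reverse inclusion. The finitely generated versions are $\LL_\omega$ and $\UU_\omega$. The functor $\Pc$ gives the finitely generated convex subsets with the Egli--Milner order, and acts on maps by taking the convex hull of the image. The \emph{Kripke polynomial} functors are generated by
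\[
T::=E\mid\Id\mid T+T\mid T\times T\mid T^E\mid T^\partial\mid\LL T,
\]
where $E$ ranges over posets. They preserve order embeddings.

For an infinite regular $\kappa$, a functor is \emph{$\kappa$-accessible} if it preserves $\kappa$-filtered colimits. It is \emph{finitary} if it is $\omega$-accessible.

\begin{asm}
Throughout, $T:\Pos\to\Pos$ is \emph{locally monotone}: $f\le g$ implies $Tf\le Tg$. We also fix a poset $\At$ of atoms.
\end{asm}

A \emph{model} is a coalgebra $c:X\to TX$ with a valuation $v:X\to\Pw\At$ whose values are uppersets of $\At$.

Maps $p_0:P\to X$, $p_1:P\to Y$, $f:X\to K$ and $g:Y\to K$ with $fp_0\le gp_1$ form an \emph{exact square} if, whenever $fx\le gy$, some $w\in P$ has $x\le p_0w$ and $p_1w\le y$.

\begin{lem}\label{lem:exact}
If $T$ preserves exact squares, then it preserves surjections.
\end{lem}
\begin{proof}
A map $p$ is surjective exactly when $p,p,\mathrm{id},\mathrm{id}$ form an exact square.
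\end{proof}

\begin{exa}\label{ex:functors}
\begin{enumerate}
\item The functor $\Id^\two$ does not preserve the surjection $\varepsilon:\two_d\to\two$, since the pair $(0,1)$ has no preimage. Hence it does not preserve exact squares.
\item Let $TX\subseteq X^3$ consist of the triples with at most two distinct entries (cf.~\cite{AM}). This functor preserves surjections. It does not preserve the exact square formed by the projections of $\two_d\times\two_d$ and the maps to $1$, as the triples $(0,0,1)$ and $(0,1,1)$ show.
\end{enumerate}
\end{exa}

\section{Lifting monotone relations}\label{sec:lifting}

A relation $R\subseteq X\times Y$ is \emph{monotone} if $x'\le x\mathrel Ry\le y'$ implies $x'\mathrel Ry'$.

\begin{defi}
A \emph{test} for $R$ is a pair of maps $f:X\to K$, $g:Y\to K$ into a complete lattice such that $x\mathrel Ry$ implies $fx\le gy$. It \emph{represents} $R$ if the converse holds too. For $s\in TX$ and $t\in TY$ we put
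\[
s\lift Rt\quad\text{iff}\quad Tf(s)\le Tg(t)\text{ for every test }(f,g)\text{ for }R.
\]
\end{defi}

Every monotone $R$ is represented in $\LL X$, by $\dn$ and $y\mapsto\{x\mid x\mathrel Ry\}$.

\begin{lem}\label{lem:lifting}
\begin{enumerate}
\item If $(f,g)$ represents $R$, then $s\lift Rt$ iff $Tf(s)\le Tg(t)$.
\item If $R'$ is the preimage of $R$ under $i\times j$, then $s\lift{R'}t$ iff $Ti(s)\lift RTj(t)$.
\item If $R\subseteq R'$, then $\widehat TR\subseteq\widehat TR'$.
\item If $T$ preserves exact squares, or if $T=\Id^E$, then $\widehat TR$ is the lifting of~\cite{BKPV,BD}. That is, $s\lift Rt$ iff some $w\in TR$ has $s\le Tp_0(w)$ and $Tp_1(w)\le t$, where $p_0,p_1$ are the projections of $R$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose $Tf(s)\le Tg(t)$ and let $(f',g')$ be any test. Put $h(k)=\bigvee\{f'x\mid fx\le k\}$. Then $f'\le hf$ and $hg\le g'$, so
\[
Tf'(s)\le Th(Tf(s))\le Th(Tg(t))\le Tg'(t).
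\]
(2) If $(f,g)$ represents $R$, then $(fi,gj)$ represents $R'$.

(3) Every test for $R'$ is a test for $R$.

(4) A representing test forms an exact square with $p_0$ and $p_1$. If $T$ preserves this square, apply~(1). For $\Id^E$ both conditions say that $s(e)\mathrel Rt(e)$ for all $e\in E$.
\end{proof}

\section{Moss' logic for a locally monotone functor}\label{sec:logic}

\subsection{Syntax and semantics}

The set $\Lang$ of formulas is given by
\[
a::=p\mid\textstyle\bigwedge\phi\mid\bigvee\phi\mid\nabla\alpha\mid\Delta\alpha .
\]
Here $p\in\At$, $\phi$ is a finite set of formulas, and $\alpha=(Z,t,(a_z)_{z\in Z})$ consists of a finite poset $Z$ (taken up to isomorphism), an element $t\in TZ$ and a family of formulas. The formulas $\nabla\alpha$ and $\Delta\alpha$ are \emph{modal}, and the $a_z$ are their \emph{arguments}. We write $\top=\bigwedge\emptyset$ and $\bot=\bigvee\emptyset$. Subformulas and modal depth are defined as usual. Each $\alpha$ determines a map
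\[
\alpha^*:\Pw\Lang\to\LL Z,\qquad \alpha^*(\Theta)=\{z\mid a_y\in\Theta\text{ for all }y\le z\}.
\]

\begin{defi}
A \emph{marking} of a poset $Q$ is a map $\tau:Q\to\Pw\Lang$. For $s\in TQ$ put
\begin{align*}
s\Vdash_\tau\nabla\alpha&\quad\text{iff}\quad T\dn(t)\le T(\alpha^*\tau)(s),\\
s\Vdash_\tau\Delta\alpha&\quad\text{iff}\quad T(\alpha^*\tau)(s)\not\le T\co(t).
\end{align*}
\end{defi}

By Lemma~\ref{lem:lifting}(1), the first clause says that $t\lift Rs$, where $z\mathrel Rq$ means $z\in\alpha^*\tau(q)$. The second says that $s\lift{R'}t$ fails, where $q\mathrel{R'}z$ means $z\notin\alpha^*\tau(q)$. Functoriality and local monotonicity give the next lemma at once.

\begin{lem}\label{lem:onestep}
Let $m$ be a modal formula.
\begin{enumerate}
\item For $k:Q'\to Q$ and $s\in TQ'$, we have $s\Vdash_{\tau k}m$ iff $Tk(s)\Vdash_\tau m$.
\item Suppose that $s\le s'$ and that, for all $q$, every argument of $m$ in $\tau(q)$ is in $\tau'(q)$. Then $s\Vdash_\tau m$ implies $s'\Vdash_{\tau'}m$.\qed
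\end{enumerate}
\end{lem}

In a model, atoms, conjunctions and disjunctions are interpreted as usual. Writing $\thy(x)=\{a\mid x\Vdash a\}$, we put
\[
x\Vdash m\quad\text{iff}\quad c(x)\Vdash_{\thy}m
\]
for modal $m$. By Lemma~\ref{lem:onestep}(2) this is a correct recursion, and truth is preserved upwards.

\begin{rem}
In~\cite{BD} a modality is applied to an element of $T^\partial_\omega\Lang$, that is, to the image of some $t\in TZ$ under an antitone family $(a_z)$ with $Z$ finite. For such a family, $z\in\alpha^*\thy(x)$ just means $x\Vdash a_z$. By Lemma~\ref{lem:lifting}(2) and~(4), our semantics is then that of~\cite{BD}, whichever $Z$ is chosen. Conversely, replacing $a_z$ by $\bigwedge_{y\le z}a_y$ makes any family antitone without changing its meaning. So we use the same language, except that each modal formula displays a finite support. A least support, called a base in~\cite{BD}, is never needed.
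\end{rem}

\begin{lem}\label{lem:definable}
Let $U$ be a finite upperset of $T(\two^n)$, and let $\pi:X\to\two^n$ record the truth values of $a_1,\dots,a_n$. A single formula expresses $T\pi(c(x))\in U$ in all models.
\end{lem}
\begin{proof}
For $z\in\two^n$ put $b_z=\bigwedge\{a_i\mid z_i=1\}$. The relation $x\Vdash b_z$ between $z$ and $x$ is represented by $(\mathrm{id},\pi)$. So $\nabla(\two^n,t,b)$ says that $t\le T\pi(c(x))$. Take the disjunction over $t\in U$.
\end{proof}

\subsection{Hennessy--Milner property}

A \emph{simulation} between models $(X,c,v)$ and $(Y,d,v')$ is a monotone relation $R\subseteq X\times Y$ such that $x\mathrel Ry$ implies $v(x)\subseteq v'(y)$ and $c(x)\lift Rd(y)$. A model is \emph{finitely branching} if each $c(x)$ is the image of an element of $TZ$ for a finite subposet $Z\subseteq X$.

\begin{prop}\label{prop:HM}
If a simulation relates $x$ to $y$, then $\thy(x)\subseteq\thy(y)$. Between finitely branching models, the relation ``every $\Delta$-free formula true at $x$ is true at $y$'' is a simulation.
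\end{prop}
\begin{proof}
The first claim is proved by induction on formulas. In the modal step, the induction hypothesis makes the two maps $\alpha^*\thy$ a test for the simulation. Hence $T(\alpha^*\thy)(c(x))\le T(\alpha^*\thy)(d(y))$, and both $\nabla\alpha$ and $\Delta\alpha$ are preserved.

Let $R$ be the relation of the second claim. It is monotone and preserves atoms. Let $x\mathrel Ry$, and write $c(x)=Ti(t)$ and $d(y)=Tj(s)$ for inclusions $i:Z\to X$ and $j:W\to Y$ of finite subposets. For $z\in Z$, a finite conjunction of separating formulas gives a $\Delta$-free $a_z$ that is true at $z$ and false at every $w\in W$ with $(z,w)\notin R$.

Put $\alpha=(Z,t,a)$. Since $\dn\le\alpha^*\thy\,i$, we have $x\Vdash\nabla\alpha$, and therefore $y\Vdash\nabla\alpha$. Thus $t$ and $s$ are related by the lifting of the relation $z\in\alpha^*\thy(w)$. That relation is contained in $R$, so $c(x)\lift Rd(y)$ by Lemma~\ref{lem:lifting}(2) and~(3).
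\end{proof}

\section{Ordered sequents and completeness}\label{sec:proof}

\subsection{The proof system $\OO_\kappa$}

\begin{defi}
An \emph{ordered sequent}, or simply a sequent, is a family $S=(\phi_i\To\psi_i)_{i\in P}$ of pairs of sets of formulas, indexed by a poset $P$, with finitely many formulas in total. We call $P$ its \emph{shape} and the pairs its \emph{components}. The sequent is $\kappa$-small if $P$ is, and \emph{ordinary} if $P$ is a singleton.

A map $h:P\to X$ into a model \emph{refutes} $S$ if each $h(i)$ satisfies every formula in $\phi_i$ and none in $\psi_i$. If there is no such map, $S$ \emph{holds} in the model.

A \emph{morphism} $k:S'\to S$ is a map of shapes with $\phi'_i\subseteq\phi_{k(i)}$ and $\psi'_i\subseteq\psi_{k(i)}$ for all $i$.
\end{defi}

If $h$ refutes $S$ and $k:S'\to S$ is a morphism, then $hk$ refutes $S'$.

From now on $\Gamma$ is a finite set of ordinary sequents of the form $a\To b$, the \emph{assumptions}. We write $\Gamma\models S$ if $S$ holds in every model in which all members of $\Gamma$ hold. If $\emptyset\models S$, then $S$ is \emph{valid}.

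For $I\subseteq P$, let $S[\phi\To\psi]_I$ be the result of adding $\phi$ to the left side and $\psi$ to the right side of each component $i\in I$. The added formulas may depend on $i$.

\begin{defi}[Propositional rules]
A sequent is an \emph{axiom} if there are $i\le j$ in $P$ and $p\le q$ in $\At$ with $p\in\phi_i$ and $q\in\psi_j$. For nonempty $I\subseteq P$ there are the rules
\[
\frac{S[\phi\To\ ]_I}{S[\bigwedge\phi\To\ ]_I}\ {\textstyle\bigwedge}\text{-l}
\qquad
\frac{\{S[\ \To f(i)]_I\mid f:I\to\phi\}}{S[\ \To\bigwedge\phi]_I}\ {\textstyle\bigwedge}\text{-r}
\]
\[
\frac{\{S[f(i)\To\ ]_I\mid f:I\to\phi\}}{S[\bigvee\phi\To\ ]_I}\ {\textstyle\bigvee}\text{-l}
\qquad
\frac{S[\ \To\phi]_I}{S[\ \To\bigvee\phi]_I}\ {\textstyle\bigvee}\text{-r}
\]
where $f$ ranges over all functions. The principal formula may also occur in $S$. Each assumption $a\To b$ in $\Gamma$ contributes the rule
\[
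\frac{\{S[\ \To a]_I[b\To\ ]_{P\setminus I}\mid I\subseteq P\}}{S}\ \text{Hyp}.
\]
\end{defi}

For the modal rule, let $V^l$ be the set of arguments of the modal formulas in $\bigcup_i\phi_i$, and define $V^r$ likewise from $\bigcup_i\psi_i$. Then
\[
K_S=\Pw V^l\times(\Pw V^r)^{op}
\]
is a finite poset of ordinary sequents. It has two markings,
\[
\lambda(\phi\To\psi)=\phi,\qquad\mu(\phi\To\psi)=\Lang\setminus\psi .
\]
We regard a map $\rho:Q\to K_S$ as a sequent of shape $Q$.

\begin{defi}[The modal rule]
A \emph{redistribution} of $S$ is a pair of maps $\rho:Q\to K_S$ and $\Phi:P\to TQ$ such that, for all $i\in P$ and all modal formulas $m$,
\[
m\in\phi_i\ \text{ implies }\ \Phi(i)\Vdash_{\lambda\rho}m,
\qquad
m\in\psi_i\ \text{ implies }\ \Phi(i)\nVdash_{\mu\rho}m .
\]
It is $\kappa$-small if $Q$ is. The rule
\[
\frac{\mathcal A}{S}\ \text{Mod}_\kappa
\]
applies when $\mathcal A$ is a set of sequents with components in $K_S$ and, for every $\kappa$-small redistribution $(\rho,\Phi)$ of $S$, some member of $\mathcal A$ has a morphism to $\rho$.
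\end{defi}

For $\kappa\ge2$, the calculus $\OO_\kappa$ has the axioms and rules above, restricted to $\kappa$-small sequents. Derivations are well-founded trees. There is no cut, and every formula in a derivation is a subformula of the end sequent or of $\Gamma$.

We write $\GG$ for the restriction of $\OO_\omega$ to ordinary sequents. Since $K_S$ is finite, all derivations in $\GG$ are finite, although the side condition of Mod may involve infinitely many $\Phi$.

\begin{exa}\label{ex:incomplete}
Let $T=\Id^\two$, let $p,q$ be incomparable atoms, and abbreviate $(\two,\mathrm{id},(a_0,a_1))$ to $(a_0,a_1)$. The sequent
\[
\nabla(p\vee q,\ p)\ \To\ \Delta(p,\ p\wedge q)
\]
is valid. Indeed, a refuting state would have successors $x_0\le x_1$ such that $x_0$ satisfies $p\vee q$ but not $p$, and $x_1$ satisfies $p$ but not $p\wedge q$. Then $q$ would hold at $x_0$ and fail at $x_1$.

The sequent has the redistribution given by $\Phi=\mathrm{id}$ and
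\[
\rho(0)=(p\vee q\To p,\ p\wedge q),\qquad\rho(1)=(p\vee q,\ p\To p\wedge q).
\]
Each component is refutable on its own, so the sequent is not derivable in $\GG$. The same redistribution blocks the rule $\nabla\Delta$ of~\cite{BD}, and weakening only weakens the demands on a refutation of its components. So $\GG_{\nabla\Delta}$ is incomplete for $\Id^\two$. (To respect the syntactic order of~\cite{BD}, read the two arguments $p$ as $\bigvee\{p\}$ and $\bigwedge\{p\}$.)

In $\OO_\omega$ the sequent follows by Mod from the axiom $p\To p$ and the sequent of shape $\two$ with lower component $p\vee q\To p$ and upper component $p\To p\wedge q$. The rules $\bigvee$-l and $\bigwedge$-r reduce the latter to axioms.
\end{exa}

\subsection{Soundness}

The rule Mod$_\kappa$ inspects only $\kappa$-small redistributions. The following property guarantees that this is enough.
\begin{itemize}
\item[$(W_\kappa)$] For all $\sigma:X\to K$ with $K$ finite and all $\Psi:P\to TX$ with $P$ $\kappa$-small, there are a $\kappa$-small $Q$ and maps $k:Q\to X$, $\Phi:P\to TQ$ such that $T(\sigma k)\cdot\Phi=T\sigma\cdot\Psi$.
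\end{itemize}

\begin{prop}\label{prop:sound}
Let $X$ be a model of $\Gamma$. Every sequent derivable from $\Gamma$ in $\GG$ holds in $X$. The same is true for $\OO_\kappa$ if $X$ is $\kappa$-small or $T$ satisfies $(W_\kappa)$.
\end{prop}
\begin{proof}
Axioms hold by monotonicity of valuations. Let $h$ refute the conclusion $S$ of a rule. We show that some premise is refuted in $X$.

For the propositional rules, $h$ itself refutes a premise: in $\bigvee$-l let $f(i)$ be a disjunct true at $h(i)$, and argue dually in $\bigwedge$-r. For Hyp take $I=\{i\mid h(i)\nVdash a\}$.

For Mod, define $\sigma:X\to K_S$ by
\[
\sigma(x)=\bigl(V^l\cap\thy(x)\To V^r\setminus\thy(x)\bigr).
\]
The identity of $X$ refutes $\sigma$, and $(\sigma,ch)$ is a redistribution of $S$ by Lemma~\ref{lem:onestep}(2). By Lemma~\ref{lem:onestep}(1), so is every $(\rho,\Phi)$ with $T\rho\cdot\Phi=T\sigma\cdot ch$.

Under either hypothesis for $\OO_\kappa$, we obtain a $\kappa$-small redistribution of the form $(\sigma k,\Phi)$. The map $k$ refutes $\sigma k$, and some premise has a morphism to $\sigma k$. That premise is refuted.

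For $\GG$, factor $\sigma$ through its finite image, with inclusion $\rho$. This gives a finite redistribution $(\rho,\Phi)$, each of whose components is refuted in $X$. An ordinary premise with a morphism to $\rho$ is therefore refuted.
\end{proof}

\begin{lem}\label{lem:W}
\begin{enumerate}
\item Every $\kappa$-accessible functor satisfies $(W_\kappa)$.
\item Every Kripke polynomial functor in which each exponent is finite or discrete satisfies $(W_\omega)$, with $|Q|$ bounded in terms of $|P|$ and $|K|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The poset $X$ is the $\kappa$-directed union of its $\kappa$-small subposets $Q$, and $P$ is $\kappa$-presentable. So $\Psi$ factors through some $TQ$.

(2) Call $f:X'\to X$ an \emph{$n$-cover} if every map into $X$ from a poset with at most $n$ elements factors through $f$. We claim that for some $r\ge1$ the functor sends $rn$-covers to $n$-covers, for all $n\ge1$.

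Use induction on the functor. Constants, $\Id$, products and duals are immediate. For a sum, split the domain of a map into two summands. For $F^E$ with $E$ finite, maps $P\to(FX)^E$ are maps $P\times E\to FX$. For discrete $E$, lift each coordinate separately. For $\LL F$, the map $Ff$ is surjective, so taking preimages is a monotone section of $\LL Ff$. This proves the claim.

Now let $|P|\le n$, and let $f:X'\to X$ be the sum of the inclusions of all subposets with at most $rn$ elements. Then $\Psi=Tf\cdot\Psi'$ for some $\Psi'$. The summands, equipped with the restrictions of $\sigma$, fall into boundedly many isomorphism classes over $K$. Let $k:Q\to X$ be the sum of one summand from each class. The isomorphisms combine to $g:X'\to Q$ with $\sigma kg=\sigma f$. Take $\Phi=Tg\cdot\Psi'$.
\end{proof}

For other functors we use small models. Given $S$, let $d$ be its modal depth and $\At_S$ the finite poset of its atoms. Let $M_0$ be the poset of uppersets of $\At_S$ under inclusion, and put
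\[
M_{n+1}=M_0\times TM_n,\qquad M_S=M_0+\dots+M_d .
\]

\begin{lem}\label{lem:small}
If $S$ has nonempty shape and is not valid, then it is refuted in a model on $M_S$.
\end{lem}
\begin{proof}
Let $h$ refute $S$ in $(X,c,v)$. Then $TX$ is nonempty, and so is $TM_S$. Define a coalgebra on $M_S$ to be any constant on $M_0$, and the projection to $TM_n$ followed by $TM_n\to TM_S$ on $M_{n+1}$. The valuation is the upward closure in $\At$ of the $M_0$-coordinate.

Define $\beta_n:X\to M_n$ by $\beta_0(x)=v(x)\cap\At_S$ and $\beta_{n+1}(x)=(\beta_0(x),T\beta_n(c(x)))$. By induction and Lemma~\ref{lem:onestep}, the states $x$ and $\beta_n(x)$ agree on all formulas over $\At_S$ of depth at most $n$. So $\beta_dh$ refutes $S$.
\end{proof}

\subsection{Completeness}

A sequent is \emph{saturated} if each component $\phi_i\To\psi_i$ satisfies the following conditions.
\begin{itemize}
\item $\phi_i$ contains every conjunct of each of its conjunctions, and some disjunct of each of its disjunctions.
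\item $\psi_i$ contains every disjunct of each of its disjunctions, and some conjunct of each of its conjunctions.
\item For each $a\To b$ in $\Gamma$, either $a\in\psi_i$ or $b\in\phi_i$.
\end{itemize}

\begin{lem}\label{lem:saturate}
In $\OO_\kappa$ and in $\GG$, every underivable sequent $S$ extends to an underivable saturated sequent of the same shape, by adding subformulas of $S$ and $\Gamma$.
\end{lem}
\begin{proof}
A rule with an underivable conclusion has an underivable premise. Pass to such a premise of Hyp, once for each assumption. Then list the finitely many subformulas so that each precedes its proper subformulas. For each conjunction or disjunction in turn, pass to an underivable premise of its left rule and then of its right rule. In each case let $I$ index all components containing it on that side, if there are any, and keep the principal formula. A step adds only formulas later in the list, so the result is saturated.
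\end{proof}

\begin{lem}[Truth lemma]\label{lem:truth}
Let $S_j$ be saturated sequents of shapes $P_j$, none of them an axiom. Let $S^*=(\phi_x\To\psi_x)_{x\in X}$ be their sum, where $X=\coprod_jP_j$. Suppose that each $S_j$ has a redistribution $(\rho_j,\Phi_j)$ with a morphism $k_j:\rho_j\to S^*$. Then $X$ carries a model of $\Gamma$ in which the identity refutes $S^*$.
\end{lem}
\begin{proof}
Let $c$ be $Tk_j\cdot\Phi_j$ on $P_j$. Let $v(x)$ be the upperset generated by the atoms in $\bigcup_{y\le x}\phi_y$. Both maps are monotone. We show by induction on $a$ that $a\in\phi_x$ implies $x\Vdash a$, and that $a\in\psi_x$ implies $x\nVdash a$.

For atoms this holds because no $S_j$ is an axiom. For conjunctions and disjunctions it follows from saturation. Let $m$ be modal and $x\in P_j$. By Lemma~\ref{lem:onestep}(1),
\[
x\Vdash m\quad\text{iff}\quad\Phi_j(x)\Vdash_{\thy\,k_j}m .
\]
Since $k_j$ is a morphism, the induction hypothesis gives, for every argument $a$ of $m$ and every $q$,
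\[
a\in\lambda\rho_j(q)\ \Longrightarrow\ a\in\thy(k_jq)\ \Longrightarrow\ a\in\mu\rho_j(q).
\]
Lemma~\ref{lem:onestep}(2) and the definition of a redistribution now give both claims for $m$. Finally, $\Gamma$ holds by the last clause of saturation.
\end{proof}

\begin{prop}\label{prop:complete}
Let $\kappa\ge2$. Every $\kappa$-small $S$ with $\Gamma\models S$ is derivable from $\Gamma$ in $\OO_\kappa$.
\end{prop}
\begin{proof}
Let $S$ be underivable, with an underivable saturated extension $S_0$. Suppose that an underivable $S_n$ has been constructed. It has a $\kappa$-small redistribution $(\rho_n,\Phi_n)$ with $\rho_n$ underivable. Otherwise Mod$_\kappa$ would derive $S_n$ from a set of representatives, up to isomorphism, of the sequents $\rho$ of its $\kappa$-small redistributions. Let $S_{n+1}$ be an underivable saturated extension of $\rho_n$.

Each $\rho_n$ has a morphism to the summand $S_{n+1}$ of $\coprod_nS_n$. By Lemma~\ref{lem:truth}, some model of $\Gamma$ refutes $S_0$, and hence $S$.
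\end{proof}

\begin{thm}[Soundness and completeness]\label{thm:main}
For every locally monotone $T:\Pos\to\Pos$ there is an infinite cardinal $\kappa$ such that, for all finite $\Gamma$ and all $\kappa$-small $S$,
\[
\Gamma\models S\quad\text{iff}\quad S\text{ is derivable from }\Gamma\text{ in }\OO_\kappa .
\]
Moreover:
\begin{enumerate}
\item One can take any $\kappa$ for which $T$ is $\kappa$-accessible. In particular, finite sequents suffice for finitary functors.
\item If $T$ is Kripke polynomial with finite or discrete exponents, one can take $\kappa=\omega$, and finite derivations suffice.
\item For $\Gamma=\emptyset$, one can take any infinite $\kappa$ such that $T$ preserves $\kappa$-small posets.
\item If $T$ preserves finite posets and $S$ has finite nonempty shape $P$, then for $\Gamma=\emptyset$ the equivalence holds for every finite $\kappa>\max(|P|,|M_S|)$, and finite derivations suffice.
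\end{enumerate}
\end{thm}
\begin{proof}
Completeness is Proposition~\ref{prop:complete}, so it remains to prove soundness and the finiteness claims. A sequent of empty shape is refuted in the empty model, so it is never derivable.

Soundness in~(1) and~(2) follows from Proposition~\ref{prop:sound} and Lemma~\ref{lem:W}. For finiteness in~(2), apply $(W_\omega)$ to a redistribution $(\rho,\Phi)$. This gives a redistribution of bounded size whose sequent $\rho k$ has a morphism to $\rho$. There are finitely many such sequents up to isomorphism, so every instance of Mod needs only finitely many of its premises. A well-founded, finitely branching tree is finite.

In~(3) and~(4) the poset $M_S$ is $\kappa$-small, so Lemma~\ref{lem:small} and Proposition~\ref{prop:sound} give soundness. In~(4) only finitely many sequents, up to isomorphism, can occur as premises.

For arbitrary $T$, put $\kappa_0=\omega$. Up to isomorphism, the pairs $(\Gamma,S)$ in which $S$ has at most $\kappa_n$ components form a set. Choose $\kappa_{n+1}>\kappa_n$ so that each such pair with $\Gamma\not\models S$ has a $\kappa_{n+1}$-small countermodel. Proposition~\ref{prop:sound} then gives soundness for $\kappa=\sup_n\kappa_n$.
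\end{proof}

\subsection{When ordinary sequents suffice}

The criterion is the following.
\begin{itemize}
\item[$(D)$] For every finite poset $Z$ and every $t\in TZ$ there is $w\in TZ_d$ with $T(\dn\varepsilon)(w)=T\dn(t)$.
\end{itemize}
It holds if $T$ preserves surjections between finite posets. If $T$ preserves embeddings the converse is also true, since $T\dn$ is then injective and $\varepsilon$ factors through every surjection onto $Z$. By Lemma~\ref{lem:exact} and Example~\ref{ex:functors}(2), $(D)$ is strictly weaker than preservation of exact squares.

The next lemma will give the necessity of $(D)$.

\begin{lem}\label{lem:necessary}
Let $B$ be a finite antichain of atoms, $Y\subseteq\Pw B$ a nonempty subposet, and $f:Y\to Z$ a surjection. Put
\[
\Gamma_Y=\{\textstyle\bigwedge y\To\bigvee(B\setminus y)\mid y\in\Pw B\setminus Y\}.
\]
If $\GG$ derives all ordinary consequences of $\Gamma_Y$, then for every $t\in TZ$ there is $w\in TY$ with $T(\dn f)(w)=T\dn(t)$.
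\end{lem}
\begin{proof}
A model satisfies $\Gamma_Y$ iff $\pi(x)=v(x)\cap B$ defines a map $\pi:X\to Y$. For an upperset $U\subseteq Z$, the formula $\langle U\rangle=\bigvee\{\bigwedge y\mid y\in Y,\ fy\in U\}$ then says that $f\pi(x)\in U$. Put
\[
u_z=\langle\up z\rangle,\qquad u'_z=\langle Z\setminus\dn z\rangle,\qquad
\alpha=(Z,t,u),\qquad\beta=(Z,t,u').
\]

We first show that $\nabla\alpha\To\Delta\beta$ is not derivable. As $TZ$ is nonempty, so is $T1$. Hence each $y\in Y$ gives a one-state model $X_y$ of $\Gamma_Y$ on which $\pi$ takes the value $y$. Fix $y_0\in Y$, and consider all sequents
\begin{equation}\label{eq:bad}
\nabla\alpha,\phi\To\Delta\beta,\psi
\end{equation}
in which $\phi\To\psi$ is modality-free and refuted in $X_{y_0}$. None is an axiom. If one of them is the conclusion of Hyp or of a propositional rule, some premise again has this form.

For Mod, put
\[
\rho(z)=\bigl(\{u_{z'}\mid z'\le z\}\To\{u'_{z'}\mid z'\ge z\}\bigr).
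\]
We have $\dn\le\alpha^*\lambda\rho$ and $\beta^*\mu\rho\le\co$, so $(\rho,t)$ is a redistribution of~\eqref{eq:bad}. Its component $\rho(z)$ is refuted in $X_y$ whenever $fy=z$. Thus every instance of Mod with conclusion~\eqref{eq:bad} has a premise that is underivable by soundness. By induction on derivations, no sequent~\eqref{eq:bad} is derivable.

By hypothesis, some state $x$ in a model of $\Gamma_Y$ therefore refutes $\nabla\alpha\To\Delta\beta$. In that model $\alpha^*\thy=\dn f\pi$ and $\beta^*\thy=\co\,f\pi$. With $w=T\pi(c(x))$ and $s=Tf(w)$ we get
\[
T\dn(t)\le T\dn(s),\qquad T\co(s)\le T\co(t).
\]
Both $(\dn,\dn)$ and $(\co,\co)$ represent the order of $Z$. By Lemma~\ref{lem:lifting}(1), the second inequality gives $T\dn(s)\le T\dn(t)$, so equality holds.
\end{proof}

\begin{thm}\label{thm:ordinary}
If $T$ satisfies $(D)$, then $\GG$ is sound and complete for every finite $\Gamma$. An underivable sequent then has a countermodel with at most $4^n$ states, where $n$ is the number of subformulas of the sequent and of $\Gamma$.

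Conversely, if $\At$ contains an infinite antichain and $\GG$ is complete for every finite $\Gamma$, then $T$ satisfies $(D)$.
\end{thm}
\begin{proof}
Soundness is Proposition~\ref{prop:sound}. Assume $(D)$. Let $S_j$ range over the underivable saturated ordinary sequents built from the $n$ subformulas, and let $S^*$ be their sum. Its shape $X$ is discrete and has at most $4^n$ elements.

The rule Mod does not derive $S_j$ from the derivable members of $K_{S_j}$. So $S_j$ has a finite redistribution $(\rho:Q\to K_{S_j},\ t\in TQ)$ with no derivable component. Choose $w\in TQ_d$ for $t$ by $(D)$. Every map from $Q$ to a complete lattice factors through $\dn$, so $T\varepsilon(w)$ and $t$ satisfy the same modal formulas under every marking. Hence $(\rho\varepsilon,w)$ is also a redistribution of $S_j$.

Saturate each component of $\rho$ separately, using Lemma~\ref{lem:saturate}. This gives a function $Q_d\to X$, which is a morphism $\rho\varepsilon\to S^*$ because $Q_d$ is discrete. By Lemma~\ref{lem:truth}, $X$ carries a model of $\Gamma$ that refutes every $S_j$. By Lemma~\ref{lem:saturate} it refutes the given underivable sequent.

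For the converse, $(D)$ is trivial for empty $Z$. Otherwise choose an antichain $B$ of size $|Z|$, let $Y\cong Z_d$ consist of its singletons, and apply Lemma~\ref{lem:necessary} to $f=\varepsilon$.
\end{proof}

\begin{cor}\label{cor:kripke}
Let $\At$ contain an infinite antichain and let $T$ be Kripke polynomial. Then $\GG$ derives all valid ordinary sequents iff $T$ preserves surjections between finite posets.
\end{cor}
\begin{proof}
Only necessity remains to be proved. We show that $T\varepsilon:TZ_d\to TZ$ is surjective for each finite $Z$, and may assume $|Z|\ge2$. Adjoin a new bottom and a new top to both $Z_d$ and $Z$, obtaining $\varepsilon':Z''\to Z'$.

Identify $Z_d$ with an antichain $B$ of atoms. There is a surjection $\Pw B\to Z''$ that sends $\emptyset$ to the bottom, singletons to their elements, and all other sets to the top. Apply Lemma~\ref{lem:necessary} to its composite with $\varepsilon'$, noting that $\Gamma_{\Pw B}=\emptyset$. Since $T$ preserves embeddings, $T\varepsilon'$ is surjective.

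It now suffices to prove the following for all Kripke polynomial $F$, all $Z$ and all posets $P$:
\begin{quote}
if every map $P\to FZ'$ lifts along $F\varepsilon'$, then every map $P\to FZ$ lifts along $F\varepsilon$.
\end{quote}
We use induction on $F$. Constants are trivial, and for $\Id$ the preimage of $Z$ under $\varepsilon'$ is $Z_d$. For powers replace $P$ by $P\times E$, and for duals replace $P$ and $Z$ by their opposites.

A map into $F_1Z\times F_2Z$ or $F_1Z+F_2Z$ amounts to two maps $g_i:P_i\to F_iZ$, where $P_1=P_2=P$ or $P=P_1+P_2$ respectively. Combining an arbitrary map $P_1\to F_1Z'$ with $P_2\to F_2Z\to F_2Z'$ shows that the hypothesis passes to $(F_1,P_1)$. Likewise it passes to $(F_2,P_2)$, so both $g_i$ lift.

For $\LL F$ and nonempty $P$, the hypothesis makes $\LL F\varepsilon'$ surjective. Looking at principal lowersets, $F\varepsilon'$ is surjective. By induction so is $F\varepsilon$, and then $\LL F\varepsilon$ has a section.
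\end{proof}

\begin{rem}[The three-rule format]\label{rem:three}
The calculus of~\cite{BD} uses the modal rule only for \emph{reduced} sequents, which contain just atoms, $\nabla$-formulas on the left and $\Delta$-formulas on the right. Two further rules, $\nabla$-r and $\Delta$-l, remove the other modal formulas. This format also works under $(D)$ alone.

For $\alpha=(Z,t,a)$ and $\Phi\in T\LL Z$ put
\[
\alpha^\wedge_\Phi=\Bigl(\LL Z,\Phi,\bigl(\textstyle\bigwedge_{z\in l}a_z\bigr)_l\Bigr),\qquad
\alpha^\vee_\Phi=\Bigl(\LL Z,\Phi,\bigl(\textstyle\bigvee_{z\notin l}\bigwedge_{y\le z}a_y\bigr)_l\Bigr).
\]
Let $s=T(\alpha^*\thy)(c(x))$. By Lemma~\ref{lem:lifting}(1), $x\Vdash\nabla\alpha^\wedge_\Phi$ iff $\Phi\le s$, and $x\nVdash\Delta\alpha^\vee_\Phi$ iff $s\le\Phi$. So for every $T$ we have the possibly infinite equivalences
\[
\Delta\alpha\equiv\bigvee_{\Phi\not\le T\co(t)}\nabla\alpha^\wedge_\Phi,
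\qquad
\nabla\alpha\equiv\bigwedge_{T\dn(t)\not\le\Phi}\Delta\alpha^\vee_\Phi .
\]
These make $\Delta$-l and $\nabla$-r sound and invertible. Together with the propositional rules, they turn a valid sequent into valid reduced sequents without raising the modal depth. By Theorem~\ref{thm:ordinary}, a valid reduced sequent is an axiom or follows by Mod from valid sequents of smaller depth. Completeness follows by induction on depth.
\end{rem}

\section{Lower bounds}\label{sec:lower}

One might hope to prove Theorem~\ref{thm:main} with ordinary sequents and better rules, or at least with finite sequents. We show that this is impossible for rules that treat one layer of modalities at a time. We then give two complexity bounds that do not depend on any rule format.

\subsection{One-step calculi}

Refutation makes sense in any marked poset $(Y,\tau)$, with $\tau$ in place of $\thy$. Call $Y$ \emph{$\kappa$-correct} if it refutes no valid $\kappa$-small sequent. Let $Y^+$ be the poset $TY$ with the following marking: modal formulas are evaluated by $\Vdash_\tau$, atoms are false, and $\bigwedge,\bigvee$ are evaluated as usual.

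\begin{defi}
A sound calculus of $\kappa$-small sequents is a \emph{one-step calculus} if, for every rule instance and every $\kappa$-correct $Y$, whenever the conclusion is refuted in $Y^+$, some premise is refuted in $Y$ or in $Y^+$.
\end{defi}

Rules may be infinitary, and no subformula property is required. Cut, weakening and the propositional rules qualify. The computations in Proposition~\ref{prop:sound} and Remark~\ref{rem:three} show that the modal rules of $\GG$ and $\GG_{\nabla\Delta}$ qualify, as does Mod$_\kappa$ under $(W_\kappa)$. By induction on derivations, a sequent derivable in a one-step calculus is not refuted in $Y^+$ for any $\kappa$-correct $Y$.

\begin{thm}\label{thm:cardinal}
For every cardinal $\kappa\ge2$ there are a functor $T=A\times\Id^E$ and a valid ordinary sequent that is derivable in no one-step calculus of $\kappa$-small sequents. The poset $E$ is finite if $\kappa$ is finite, and has size $\kappa$ otherwise.
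\end{thm}
\begin{proof}
\emph{The functor.} Let $C$ be the poset of four \emph{colours} $\gamma_0,\gamma_2<\gamma_1,\gamma_3$. Let $E$ have points $e^0_i$ for $i<\kappa$ and $e^1_{ij},e^2_{ij},e^3_{ij}$ for distinct $i,j<\kappa$, ordered by the zigzags
\[
e^0_i<e^1_{ij}>e^2_{ij}<e^3_{ij}>e^0_j .
\]
The superscript defines a colouring $\chi:E\to C$. A colour-preserving map $E\to E$ sends each zigzag to a zigzag. It is therefore injective on the points $e^0_i$, and its image is not $\kappa$-small.

Let $B$ be the sum of $\omega$ copies of each $\kappa$-small subposet of $E$, coloured in the same way. Since $E$ is connected, there is no colour-preserving map $E\to B$. Obtain $A$ from $B$ by adding minimal points $b_\gamma$ for $\gamma\in C$, with $b_\gamma<x$ iff $x\in B$ and $\chi(x)\ge\gamma$.

\emph{The sequent.} Write $c(x)=(o(x),(x_e)_{e\in E})$. For $b\in A$, the conditions $o(x)\ge b$ and $o(x)\not\le b$ are expressed by $\nabla$ and $\Delta$ with $Z=1$ and argument $\top$ and $\bot$ respectively. Their conjunction for $b=b_\gamma$ is a formula $u_\gamma$, which says that $o(x)$ lies in $B$ and has colour at least $\gamma$. Put $u'_\gamma=\bigvee_{\delta\not\le\gamma}u_\delta$ and $t=(b_{\gamma_0},\chi)\in TC$. Let $S$ be
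\[
\nabla\alpha\To\Delta\beta,\qquad\text{where }\alpha=(C,t,u),\quad\beta=(C,t,u').
\]
If $x$ refuted $S$, each $o(x_e)$ would lie in $B$ and have colour exactly $\chi(e)$. Then $e\mapsto o(x_e)$ would be a colour-preserving map $E\to B$. So $S$ is valid.

\emph{The marked poset.} Consider the model on $B+\{*\}$ in which no atom holds, all successors are $*$, $o(*)=b_{\gamma_0}$, and $o(x)=x$ for $x\in B$. The truth of a formula at $x\in B$ is a positive Boolean combination of finitely many conditions $x\ge b$ and $x\not\le b$. Discard the finitely many summands of $B$ that contain one of these $b$. On the remaining summands, each condition is constant or has the form $\chi(x)\ge\gamma$. So, on almost all summands, truth of the formula is a monotone function of the colour.

Let $\tau(e)$ be the set of formulas that are true in this sense at the colour $\chi(e)$. This is a marking of $E$. Suppose that $h$ refutes a $\kappa$-small sequent in $(E,\tau)$. The image of $h$ has infinitely many copies among the summands of $B$, and the sequent has finitely many formulas. So one of these copies refutes it in the model. Hence $(E,\tau)$ is $\kappa$-correct.

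Finally, $\alpha^*\tau=\dn\chi$ and $\beta^*\tau=\co\,\chi$. So $(b_{\gamma_0},\mathrm{id}_E)\in TE$ refutes $S$ in $E^+$.
\end{proof}

For $\kappa=2$ this gives a finitary Kripke polynomial functor for which ordinary sequents fail even with cut. For infinite $\kappa$ the functor is $\kappa^+$-accessible, so Theorem~\ref{thm:main}(1) is optimal at every infinite successor cardinal.

\subsection{Consequence can be undecidable}

For the rest of this section $\At$ is countably infinite and discrete. We use Berger's theorem~\cite{Berger}: it is undecidable whether a finite set of tiles, with horizontal and vertical compatibility relations $H$ and $V$, tiles the plane.

\begin{thm}\label{thm:undec}
For $T=\Id^\two$, the relation $\Gamma\models S$ is undecidable, already for ordinary $S$.
\end{thm}
\begin{proof}
Write $c(x)=(x0,x1)$ and extend this notation to binary words. If $w\le w'$ letter by letter, then $xw\le xw'$. Lemma~\ref{lem:definable} provides connectives $N_0,N_1$ with $x\Vdash N_ia$ iff $xi\Vdash a$.

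Given a tile set, take atoms $f$, $g$, $r^j$ and $p^j_\theta$, where $\theta$ is a tile and superscripts are read modulo $3$. Let $\Gamma$ consist of
\begin{gather*}
r^j\To N_0r^{j+1}\wedge N_1\textstyle\bigvee_\theta p^j_\theta,\qquad
p^j_\theta\To N_0\textstyle\bigvee_{(\theta,\theta')\in V}p^j_{\theta'},\\
p^j_\theta\wedge p^{j+1}_{\theta'}\To f\quad\text{for }(\theta,\theta')\notin H,\\
N_0f\To f,\qquad N_1N_1f\To g,\qquad N_0g\To g .
\end{gather*}
We claim that $\Gamma\not\models(r^0\To g)$ iff the plane can be tiled.

Suppose that $x$ refutes $r^0\To g$ in a model of $\Gamma$. Then $x0^i$ satisfies $r^i$ and not $g$, and no state $x0^i110^l$ satisfies $f$. For each $i$ choose a vertically compatible sequence of tiles $\theta(i,n)$, $n>i$, with
\[
x0^i10^{n-i-1}\Vdash p^i_{\theta(i,n)} .
\]
For $n\ge i+2$, the state $x0^i110^{n-i-2}$ lies above the states chosen for $(i,n)$ and $(i+1,n)$. It satisfies both their atoms and not $f$, so their tiles are horizontally compatible. We have tiled the region $0\le i<n$, which contains arbitrarily large squares. By compactness the plane can be tiled.

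Conversely, let $\theta$ be a tiling. Take the binary words as states, with words of equal length ordered letter by letter, and put $c(w)=(w0,w1)$. At $w=w_0\dots w_{n-1}$ make the following atoms true:
\begin{itemize}
\item $r^n$, and $p^i_{\theta(i,n)}$ for each $i$ with $w_i=1$;
\item $g$ if $w$ contains a $1$;
\item $f$ if $w$ contains two $1$s at distance at least $2$.
\end{itemize}
This valuation is monotone. If $w_i=w_{i'}=1$, $i'\equiv i+1\pmod3$ and $f$ fails, then $i'=i+1$. This verifies the middle line of $\Gamma$, and the other assumptions are immediate. The empty word refutes $r^0\To g$.
\end{proof}

By Theorem~\ref{thm:main}(2), this undecidable relation is axiomatised by finite derivations with the subformula property. The side condition of Mod is decidable here, by the bound in Lemma~\ref{lem:W}(2). So the number of components needed in these derivations has no computable bound.

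\subsection{Validity can be non-elementary}

A \emph{fence} of length $n\ge1$ in a poset $X$ is a sequence
\[
x_0\le y_0\ge x_1\le y_1\ge\dots\le y_n\ge x_{n+1}.
\]
Let $WX\subseteq X^2\times(\UU_\omega X)^3\times\LL_\omega X$ consist of the tuples $(x_0,x_{n+1},U_0,U_1,U_2,L)$ that arise from fences, where
\[
U_j=\up\{x_i\mid1\le i\le n,\ i\equiv j\ (\mathrm{mod}\ 3)\},\qquad L=\dn\{y_0,\dots,y_n\}.
\]
Maps preserve fences, so $W$ is a subfunctor of the product. It is locally monotone and finitary, and it preserves finite posets. For finite $X$ one computes $WX$ in elementary time by a reachability search, recording the first point, the current point, the position modulo $3$ and the sets collected so far.

We use Stockmeyer's theorem~\cite{Stockmeyer}: satisfiability of first-order sentences over finite nonempty binary words, with the order relation on positions, is not decidable in elementary time.

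\begin{thm}\label{thm:tower}
For $T=\Pc+W$, validity of ordinary sequents is decidable, but not in elementary time.
\end{thm}
\begin{proof}
Decidability follows from Lemma~\ref{lem:small}. Lemma~\ref{lem:definable} provides the following connectives.
\begin{itemize}
\item $\Box a$ and $\Diamond a$ say that $c(x)\in\Pc X$ and that all, respectively some, of its elements satisfy $a$.
\item $\heartsuit(a,a',a_0,a_1,a_2)$ says that $c(x)\in WX$, that its two endpoints satisfy $a$ and $a'$, and that all of $U_j$ satisfies $a_j$ for each $j$.
\item $\spadesuit b$ says that $c(x)\in WX$ and that some element of $L$ satisfies $b$.
\end{itemize}

\emph{From sentences to languages.} Consider a sentence $\forall\xi_1\exists\eta_1\dots\forall\xi_d\exists\eta_d\,\theta$ with $\theta$ quantifier-free. A word over $\Sigma_k=\{0,1\}^{1+2k}$ has one track for a binary word and one for each of the first $2k$ variables. In elementary time we construct a finite automaton over $\Sigma_d$ that accepts the nonempty words in which each variable track contains exactly one $1$ and $\theta$ holds. Call its language $J_d$.

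A letter of $\Sigma_{k+1}$ \emph{extends} its projection to $\Sigma_k$, and it is \emph{marked} if its $\xi_{k+1}$-bit is $1$. For $k<d$, let $J_k$ consist of the nonempty words $w$ over $\Sigma_k$ such that, for every position $i$, some word in $J_{k+1}$ extends $w$ and is marked at $i$. By downward induction, $J_k$ encodes the words and assignments satisfying $\forall\xi_{k+1}\exists\eta_{k+1}\dots\theta$. So the sentence is satisfiable iff $J_0\ne\emptyset$.

\emph{The formulas.} Take atoms $\mathsf{in}$, $\mathsf{out}$ and $p^j_\delta$, where $\delta$ is a transition of the automaton and $j$ is read modulo $3$. Let $b$ be the disjunction of all formulas
\begin{itemize}
\item $\mathsf{in}\wedge p^j_\delta$, where $\delta$ does not start in an initial state;
\item $\mathsf{out}\wedge p^j_\delta$, where $\delta$ does not end in a final state;
\item $p^j_\delta\wedge p^{j+1}_{\delta'}$, where $\delta'$ does not start where $\delta$ ends.
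\end{itemize}
For $\sigma\in\Sigma_d$, let $a^j_\sigma$ be the disjunction of the $p^j_\delta$ such that $\delta$ reads $\sigma$. For $\sigma\in\Sigma_k$ with $k<d$, put
\[
a^j_\sigma=\Box\bigvee\{a^j_{\sigma'}\mid\sigma'\text{ extends }\sigma\}\ \wedge\
\Diamond\bigvee\{a^j_{\sigma'}\mid\sigma'\text{ extends }\sigma\text{ and is marked}\}.
\]

\emph{Claim.} A word $w_1\dots w_n$ over $\Sigma_k$ with $n\ge1$ is in $J_k$ iff some model contains a fence of length $n$ such that
\begin{equation}\label{eq:fence}
\begin{gathered}
x_0\Vdash\Box^{d-k}\mathsf{in},\qquad x_{n+1}\Vdash\Box^{d-k}\mathsf{out},\\
x_i\Vdash a^i_{w_i}\ \ (1\le i\le n),\qquad y_i\nVdash\Diamond^{d-k}b\ \ (0\le i\le n).
\end{gathered}
\end{equation}

We use downward induction on $k$. Let $F$ be the poset consisting of a fence of length $n$ with distinct points and no further comparabilities.

Let $k=d$. Given a fence, choose transitions $\delta_i$ reading $w_i$ with $x_i\Vdash p^i_{\delta_i}$. Each $y_i$ inherits the atoms of its neighbours and refutes $b$, so these transitions form an accepting run. Conversely, given an accepting run, put $c=\emptyset$ on $F$. Give $x_0$, $x_i$ and $x_{n+1}$ the single atoms $\mathsf{in}$, $p^i_{\delta_i}$ and $\mathsf{out}$, and give each $y_i$ the atoms of its two neighbours. Since $i+2\not\equiv i\pmod3$, no $y_i$ satisfies $b$.

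Let $k<d$, and suppose that a fence satisfies~\eqref{eq:fence}. Its image under $c$ is a fence in $\Pc X$. Fix a position $i$, and choose $x'_i\in c(x_i)$ satisfying $a^i_{w'_i}$ for a marked extension $w'_i$ of $w_i$. The Egli--Milner order lets us extend $x'_i$ in both directions to a fence with $x'_l\in c(x_l)$ and $y'_l\in c(y_l)$. The $\Box$-conjuncts supply extensions $w'_l$ of the remaining letters with $x'_l\Vdash a^l_{w'_l}$. The new fence satisfies~\eqref{eq:fence} for $w'$ and $k+1$, so $w'\in J_{k+1}$. As $i$ was arbitrary, $w\in J_k$.

Conversely, let $w\in J_k$. For each position $i$, choose an extension in $J_{k+1}$ marked at $i$, and a model with a fence for it. Form the sum of these $n$ models and $F$. Let $c$ send each point of $F$ to the set of the corresponding points of the $n$ fences, and make no atom true on $F$. These sets are antichains, hence convex, and $c$ is monotone. The fence $F$ satisfies~\eqref{eq:fence}. This proves the claim.

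Any fence in a model can be made the source of $c(x)\in WX$ for a new isolated state $x$. By the claim for $k=0$, the sequent
\[
\heartsuit\Bigl(\Box^d\mathsf{in},\ \Box^d\mathsf{out},\ \bigvee_{\sigma\in\Sigma_0}a^0_\sigma,\ \bigvee_{\sigma\in\Sigma_0}a^1_\sigma,\ \bigvee_{\sigma\in\Sigma_0}a^2_\sigma\Bigr)\ \To\ \spadesuit\Diamond^db
\]
is therefore refutable iff $J_0\neq\emptyset$. It is computable from the sentence in elementary time, so Stockmeyer's theorem completes the proof.
\end{proof}

For this functor and finite $\kappa$, derivability of $S$ in $\OO_\kappa$ is decidable in time elementary in $\kappa$ and the size of $S$, by closing the finitely many possible sequents under the rules. Hence no elementary function of the size of $S$ can replace the bound in Theorem~\ref{thm:main}(4).

\section{Concluding remarks}\label{sec:concl}

Neither exact squares nor intersections are needed for a complete, cut-free proof theory of Moss' logic on posets. Preservation of surjections, in the weak form $(D)$, determines whether the calculus can work with ordinary sequents. We leave two questions open.
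\begin{enumerate}
\item Theorem~\ref{thm:ordinary} characterises completeness of $\GG$ for derivations from assumptions. Without assumptions we have proved the necessity of $(D)$ only for Kripke polynomial functors. Is there a structural criterion for all functors?
\item Under $(W_\kappa)$, the rule Mod$_\kappa$ is sound in each model separately. For a general non-accessible functor we obtained soundness from a small model property instead, and in the presence of assumptions the cardinal is not explicit. Which non-accessible functors satisfy $(W_\kappa)$ for some $\kappa$?
\end{enumerate}

\end{document}
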